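\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{nosep}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\cZ}{\mathbf{Z}}
\newcommand{\Prof}[1]{#1\text{-}\mathbb{P}\mathrm{rof}}
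\newcommand{\Mat}[1]{#1\text{-}\mathbb{M}\mathrm{at}}
\newcommand{\Mod}{\mathbb{M}\mathrm{od}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Unit}{\mathsf{U}}
\newcommand{\tc}{\mathbin{;}}
\newcommand{\To}{\Rightarrow}
\newcommand{\lto}{\mathrel{\mathrlap{\mkern7mu\mapstochar}{\rightarrow}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\direction}[2]{[(#1)$\implies$(#2)]}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title[Characterizing double categories of profunctors]
{A short proof of the characterization of double categories of profunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawase characterized the virtual double categories of enriched categories,
functors, and profunctors in terms of versatile collages and atomic objects.
We give a short, self-contained proof of this theorem and of its analogues for
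modules and matrices. The collages themselves form a virtual double category,
which maps onto both sides of the theorem by surjective equivalences. The proof
also shows that the iso-fibrancy hypothesis can be dropped from all three
theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categories enriched in a virtual double category $\bX$ \cite{Lei02}, with their
functors and profunctors, form another virtual double category $\Prof{\bX}$.
Much of formal category theory takes place in such structures, so one would like
to recognize them without knowing the base in advance. Kawase \cite{Kaw25} does
this with \textit{versatile collages}, a kind of colimit whose universal property
concerns tight arrows, loose arrows, and cells at once. He proves that $\bL$ is
\textit{admissibly equivalent} to $\Prof{\bX}$, for some unital and
\textit{iso-fibrant} $\bX$, exactly when:
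\begin{itemize}
\item every category enriched in $\bL$ has a versatile collage in $\bL$;
\item some iso-fibrant full subcollection of \textit{atomic} objects yields every
object of $\bL$ as a versatile collage.
\end{itemize}
He gives parallel characterizations of the module construction $\Mod(\bX)$ and
the matrix construction $\Mat{\bX}$.

The original proof rests on a theory of versatile colimits of general shape. It
chooses a presentation of each object, builds a nerve functor through the matrix
and module constructions, shows that this functor is an equivalence, and then
uses iso-fibrancy to obtain admissibility. The converse needs a separate series
of results on transport along admissible equivalences.

We give a shorter proof of all three theorems (Theorems~\ref{thm:prof},
\ref{thm:mod}, and~\ref{thm:mat}). It starts from the fact that restriction along
collages is bijective on cells and reaches every profunctor, which follows from
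the definition one vertex at a time. Two observations then do the work.
\begin{itemize}
\item Applied to the hom profunctor, this fact shows in a few lines that a
collage has a unit which restricts to the given homs. This replaces both the
unitality theorem and the strongness theorem of \cite{Kaw25}.
\item There is no need to choose presentations. All collages of
$\bX$-categories together form a virtual double category $\bG$ with two
projections
\[
\bL\xleftarrow{\ \text{vertex}\ }\bG\xrightarrow{\ \text{diagram}\ }\Prof{\bX},
\]
each of which only identifies duplicate objects and loose arrows. Such maps
visibly preserve and reflect every notion in the theorem, and admissible
equivalence turns out to mean exactly the existence of a span of them. This gives
admissibility in one direction of the theorem and invariance in the other.
\end{itemize}
No nerve construction, finality argument, or universal property of $\Mod$ is
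needed.

\begin{remark}
The argument never uses iso-fibrancy. We therefore obtain each theorem both as
Kawase states it and with that hypothesis deleted on both sides. On the other
hand, we treat only the shapes of colimit that occur in these theorems, and we do
not recover his results on general shapes.
\end{remark}

\heading{Related work}
The three characterizations and the notions in their statements are due to
Kawase, and we know of no earlier proof other than his. We use none of his
results, but we keep several of his ideas. The column-by-column extension in
Proposition~\ref{prop:loose} and the treatment of tight arrows in
Theorem~\ref{thm:prof} come from his main proof. The two inverse cells in
Theorem~\ref{thm:unit} are modelled on his unitality theorem. The other half of
that statement is a case of his strongness theorem, whose proof he credits to an
idea of Nasu.

Characterizations of bicategories of profunctors by collages go back to Street
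\cite{Str81} and to Carboni, Kasangian, and Walters \cite{CKW87}, and were
developed by Garner and Shulman \cite{GS16}. The flattening construction in
Proposition~\ref{prop:flatten} is familiar from this literature; for monoids in a
virtual equipment, see Schultz \cite[Example 3.8]{Sch15}. Other formal properties
of $\Prof{\bX}$ are studied by Fujii and Lack \cite{FL25}.

Describing equivalence by spans of surjections is an idea found in Makkai's
FOLDS \cite{Mak95}. Leinster \cite{Lei25} proves such descriptions for
categories, monoidal categories, bicategories, and double categories, and Verdugo
\cite{Ver25} uses FOLDS to prove equivalence invariance for statements about
equipments. Proposition~\ref{prop:span} adapts the construction in \cite{Lei25}
to admissible equivalences.

\heading{Outline}
Section~\ref{sec:prelim} fixes the language. Section~\ref{sec:colim} defines
versatile colimits and proves the properties we need.
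Section~\ref{sec:axiom} constructs collages in $\Prof{\bX}$ and proves the
characterization theorems.

\heading{Notation and terminology}
As in \cite{Kaw25}, \textit{large} sets are the elements of a fixed Grothendieck
universe, and the double categories lie in a higher one. Composition is written
in diagrammatic order with a semicolon. We omit subscripts that are determined by
the context.

\section{Preliminaries}\label{sec:prelim}

\subsection{Augmented virtual double categories}

An \emph{augmented virtual double category} (AVDC) \cite[Definition 1.2]{Kou20}
has a category of objects and \emph{tight arrows} $f\colon A\to B$, together with
\emph{loose arrows} $u\colon A\lto B$ and \emph{cells}
\[
\begin{tikzcd}[column sep=large]
A_0\ar[d,"f"']\ar[r,dashed,"\vec u"]\ar[dr,phantom,"\alpha"] & A_n\ar[d,"g"]\\
C\ar[r,dotted,"v"'] & D.
\end{tikzcd}
\]
The domain $\vec u=(u_1,\dots,u_n)$ is a path of $n\ge0$ loose arrows with
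\emph{vertices} $A_0,\dots,A_n$. The codomain $v$ is a path of length $0$ or $1$,
and $\alpha$ is accordingly called \emph{0-coary} or \emph{1-coary}. We write
$\alpha\colon\vec u\To v$ \emph{over} $(f,g)$, call $\alpha$ \emph{globular} if
$f$ and $g$ are identities, and denote empty paths by $()$.

There are identity cells $1_u\colon u\To u$ and $1_f\colon()\To()$, and an
associative and unital composition $(\alpha_1,\dots,\alpha_k)\tc\beta$, defined
when the codomains of the adjacent cells $\alpha_j$ concatenate to the domain of
$\beta$. We abbreviate $1_f\tc\alpha$ to $f\tc\alpha$ and $\alpha\tc1_f$ to
$\alpha\tc f$. If the codomains of adjacent cells $\alpha,\beta$ have total
length at most $1$, we put $\alpha\odot\beta=(\alpha,\beta)\tc1$. This operation
is associative, has units $1_f$, and satisfies the interchange laws
\[
(\vec\alpha\tc\beta)\odot(\vec\alpha'\tc\beta')
 =(\vec\alpha,\vec\alpha')\tc(\beta\odot\beta'),
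\qquad
(\dots,\alpha\odot\alpha',\dots)\tc\beta=(\dots,\alpha,\alpha',\dots)\tc\beta
\]
\cite[Section 1]{Kou20}. We use these laws without comment.

An AVDC is \emph{diminished} if its only 0-coary cells are the $1_f$. This is the
same thing as a virtual double category. Discarding the other 0-coary cells of
$\bL$ leaves a diminished AVDC $\bL^\flat$. An \emph{AVD-functor} preserves all
the structure strictly. A \emph{tight transformation} $\kappa$ between
AVD-functors consists of tight arrows $\kappa_A$ and cells $\kappa_u$, natural in
tight arrows and cells.

\begin{definition}
A cell $\pi\colon p\To v$ over $(f,g)$, with $p$ of length at most $1$, is
\emph{cartesian} if for all tight arrows $h,k$, every cell $\vec u\To v$ over
$(h\tc f,k\tc g)$ is $\alpha\tc\pi$ for a unique $\alpha$ over $(h,k)$. If $p$
and $v$ are loose arrows, $p$ is then the \emph{restriction} $v(f,g)$. A
\emph{loose unit} on $A$ is a loose arrow $\Unit_A\colon A\lto A$ with mutually
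inverse globular cells $\eta\colon()\To\Unit_A$ and $\eps\colon\Unit_A\To()$.
\end{definition}

\begin{fact}\label{fact}
We use the following standard facts.
\begin{enumerate}
\item Let $\alpha$ have domain of length at most $1$. If $\pi$ is cartesian, then
$\alpha$ is cartesian if and only if $\alpha\tc\pi$ is
\cite[Lemma 4.15]{Kou20}. If $\alpha$ lies over invertible tight arrows, then it
is cartesian if and only if it is invertible.
\item Precomposition with $\eta$ is a bijection from the 1-coary cells out of
$(\vec u,\Unit_A,\vec w)$ to those out of $(\vec u,\vec w)$; its inverse is
precomposition with $\eps$. A globular cell $()\To u$ with this property is
called a \emph{VD-unit} \cite[Definition 5.1]{CS10}. This notion depends only on
$\bL^\flat$.
\item If $\bK$ and $\bL$ have loose units, every AVD-functor
$\bK^\flat\to\bL^\flat$ that preserves VD-units extends to an AVD-functor
$\bK\to\bL$ \cite[Theorem 10.1]{Kou20}. Composition with $\eps$ identifies
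0-coary cells with cells into units, so the extension is bijective on 0-coary
cells if the given functor is bijective on 1-coary cells.
\end{enumerate}
\end{fact}

Here and below, bijectivity on tight arrows or cells refers to those with a given
boundary.

\begin{definition}[\cite{Kaw25}]
A tight arrow $f\colon A\to B$ is \emph{pulling} if $u(f,1)$ exists for every
loose arrow $u$ out of $B$, and $w(1,f)$ exists for every loose arrow $w$ into
$B$. It is \emph{admissible} if it is invertible and both $f$ and $f^{-1}$ are
pulling. An AVDC is \emph{iso-fibrant} if all its invertible tight arrows are
admissible. An \emph{admissible equivalence} consists of AVD-functors
$\Phi\colon\bL\to\bL'$ and $\Psi\colon\bL'\to\bL$ with invertible tight
transformations $\Id\To\Psi\Phi$ and $\Id\To\Phi\Psi$ whose components at objects
are admissible.
\end{definition}

If $f$ and $g$ are pulling, then $u(f,g)$ exists: it is $u(f,1)(1,g)$.

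\subsection{Categories enriched in a virtual double category}

Fix an AVDC $\bX$.

\begin{definition}
A \emph{family} $\cA$ in $\bX$ is a large set with an object $|a|$ of $\bX$ for
each element $a\in\cA$. An \emph{$\bX$-category} is a family with \emph{homs}
$\cA(a,a')\colon|a|\lto|a'|$ and globular cells
\[
e_a\colon()\To\cA(a,a),\qquad
m\colon(\cA(a,a'),\cA(a',a''))\To\cA(a,a'')
\]
satisfying the unit and associativity laws. A \emph{diagram} is a family or an
$\bX$-category.
\end{definition}

Two conventions let us treat all cases together. \textit{Any datum or condition
that mentions a hom of $\cA$ is omitted when $\cA$ is a family. An object is
regarded as a family with one element.}

\begin{definition}\label{def:prof}
A \emph{functor} $F\colon\cA\to\cB$ between diagrams of the same kind consists of
elements $Fa\in\cB$, tight arrows $F_a\colon|a|\to|Fa|$, and cells
$F_{aa'}\colon\cA(a,a')\To\cB(Fa,Fa')$ over $(F_a,F_{a'})$ such that
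$e_a\tc F_{aa}=F_a\tc e_{Fa}$ and $m\tc F_{aa''}=(F_{aa'},F_{a'a''})\tc m$.

A \emph{module} $P\colon\cA\lto\cB$ between any two diagrams consists of loose
arrows $P(a,b)\colon|a|\lto|b|$ and globular actions
\[
\lambda\colon(\cA(a,a'),P(a',b))\To P(a,b),\qquad
\rho\colon(P(a,b),\cB(b,b'))\To P(a,b')
\]
which are unital and associative and commute with each other.

Let $P_i\colon\cA_{i-1}\lto\cA_i$ for $1\le i\le n$. A \emph{cell}
$\theta\colon\vec P\To Q$ over $(F,G)$ consists of cells
\[
\theta_{a_0\dots a_n}\colon(P_1(a_0,a_1),\dots,P_n(a_{n-1},a_n))\To Q(Fa_0,Ga_n)
\quad\text{over }(F_{a_0},G_{a_n})
\]
which are \emph{balanced} at each vertex $i$. This means that if a hom
$\cA_i(a,a')$ is inserted in the domain at that vertex, then absorbing it to the
left and to the right give the same cell:
\begin{equation}\label{eq:balanced}
(1,\dots,\rho,\dots,1)\tc\theta_{\dots a'\dots}
=(1,\dots,\lambda,\dots,1)\tc\theta_{\dots a\dots}.
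\end{equation}
For $i=0$ the left side is read as $(F_{aa'},\theta_{a'\dots})\tc\lambda$, and
for $i=n$ the right side is read as $(\theta_{\dots a},G_{aa'})\tc\rho$.
\end{definition}

Cells compose componentwise. With families as objects, these data form the
diminished AVDC $\Mat{\bX}$. With $\bX$-categories as objects, they form a
virtual double category in which the hom modules $\cB(-,-)$ are VD-units
\cite[Proposition 5.5]{CS10}. It becomes an AVDC with loose units, $\Prof{\bX}$,
by taking the 0-coary cells into $\cB$ to be the cells into $\cB(-,-)$
\cite[Example 2.2]{Kou20}. Thus $1_F$ has components $F_a\tc e$. If $\theta$ is
0-coary, then $\theta\tc F$ has components $\theta\tc F_{bb'}$, while
$\theta\odot\theta'$ and $\theta'\odot\theta$ have components
$(\theta,\theta')\tc\lambda$ and $(\theta',\theta)\tc\rho$. Finally, $\Mod(\bX)$
is the full sub-AVDC of categories whose underlying set is a fixed singleton.

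\begin{lemma}\label{lem:Z}
Let $\bX$ have loose units, and let $\cZ_c$ be the one-element category with
object $c$ and hom $\Unit_c$. Functors $\cZ_c\to\cA$ correspond to pairs
$(a\in\cA,\ h\colon c\to|a|)$, and $c\mapsto\cZ_c$ extends to an isomorphism $Z$
from $\bX$ onto a full sub-AVDC of $\Prof{\bX}$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact}(ii), a pair $(a,h)$ has exactly one cell $\Unit_c\To\cA(a,a)$
preserving $e$, and a loose arrow $c\lto d$ has exactly one unital action of each
of $\Unit_c$ and $\Unit_d$. The other equations of Definition~\ref{def:prof}
follow from the unit laws after inserting $\eta$ into each unit in their domain,
so they hold automatically. This identifies the tight arrows, loose arrows, and
1-coary cells. Fact~\ref{fact}(iii) deals with the 0-coary cells.
\end{proof}

\section{Colimits in augmented virtual double categories}\label{sec:colim}

\subsection{Cocones and modulations}

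Fix an AVDC $\bL$. Diagrams and modules are now taken in $\bL$.

\begin{definition}
A \emph{cocone} $l\colon\cA\to C$ with vertex $C\in\bL$ consists of \emph{legs}
$l_a\colon|a|\to C$ and cells $l_{aa'}\colon\cA(a,a')\To()$ over $(l_a,l_{a'})$
such that
\[
e_a\tc l_{aa}=1_{l_a},\qquad m\tc l_{aa''}=l_{aa'}\odot l_{a'a''}.
\]
A tight arrow $k$ out of $C$ and a functor $F$ into $\cA$ give cocones $l\tc k$
and $F\tc l$ by composition.

Let $l\colon\cA_0\to C$ and $r\colon\cA_n\to D$ be cocones, and let $v$ be a path
of length at most $1$ from $C$ to $D$. A \emph{modulation}
$\omega\colon\vec P\To v$ over $(l,r)$ consists of cells
\[
\omega_{a_0\dots a_n}\colon(P_1(a_0,a_1),\dots,P_n(a_{n-1},a_n))\To v
\quad\text{over }(l_{a_0},r_{a_n})
\]
which satisfy \eqref{eq:balanced} at each vertex. The left side for $i=0$ is now
read as $l_{aa'}\odot\omega_{a'\dots}$, and the right side for $i=n$ as
$\omega_{\dots a}\odot r_{aa'}$.
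\end{definition}

For $n=1$, the conditions on a modulation $\pi\colon P\To u$ are
\begin{equation}\label{eq:unary}
\lambda\tc\pi_{ab}=l_{aa'}\odot\pi_{a'b},\qquad
\rho\tc\pi_{ab'}=\pi_{ab}\odot r_{bb'}.
\end{equation}
We call such a $\pi$ \emph{cartesian} if all its components are.

\begin{lemma}\label{lem:restrict}
If $l$ and $r$ have pulling legs, every loose arrow $u\colon C\lto D$ receives a
cartesian modulation over $(l,r)$, unique up to isomorphism of its domain.
\end{lemma}

\begin{proof}
Put $P(a,b)=u(l_a,r_b)$, with cartesian cells $\pi_{ab}$. The equations
\eqref{eq:unary} determine the actions. The module laws can be checked after
composing with $\pi$, where they follow from the cocone laws and the
associativity of $\odot$. Uniqueness follows from that of restrictions.
\end{proof}

\subsection{Versatile colimits}

\begin{definition}\label{def:versatile}
A cocone $\xi\colon\cA\to\Xi$ is \emph{versatile} if its legs are pulling and the
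following hold.
\begin{itemize}[leftmargin=3em]
\item[(T)] For each object $C$, the map $k\mapsto\xi\tc k$ is a bijection from
tight arrows $\Xi\to C$ to cocones $\cA\to C$.
\item[(L)] For each object $C$, every module $\cA\lto C$ has a cartesian
modulation over $(\xi,1)$ to some loose arrow $\Xi\lto C$. Dually, every module
$C\lto\cA$ has one over $(1,\xi)$ to some loose arrow $C\lto\Xi$.
\item[(M)] Consider a boundary for cells $(u_1,\dots,u_n)\To v$ over $(f,g)$
whose $i$-th vertex is $\Xi$. \emph{Open} this vertex as follows. Replace it by
$\cA$. Replace $u_i$ (if $i>0$) and $u_{i+1}$ (if $i<n$) by the domains of their
cartesian modulations over $(1,\xi)$ and $(\xi,1)$. Replace $f$ by $\xi\tc f$ if
$i=0$, and $g$ by $\xi\tc g$ if $i=n$. Then precomposition with these cartesian
modulations, or with the legs $\xi_a$ if $n=0$, is a bijection from cells with
the original boundary to modulations with the opened boundary.
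\end{itemize}
It is \emph{VD-versatile} if (M) is required only for $v$ of length $1$.

A versatile cocone from an $\bL$-category is a \emph{(large) versatile collage},
and a \emph{versatile collapse} if the category has one element. A VD-versatile
cocone from a family is a \emph{(large) VD-versatile coproduct}. We say that
$\bL$ \emph{has} one of these kinds of colimit if every diagram of that kind
admits one.
\end{definition}

By Lemma~\ref{lem:restrict}, (M) does not depend on the choice of cartesian
modulations. By (T), two such colimits of one diagram differ by an invertible
tight arrow.

\begin{remark}
These are the definitions of \cite[Sections 3.1, 3.2, and 4.1]{Kaw25}, written
out for the relevant shapes. A family indexed by $\mathrm{S}$ is an AVD-functor
from the discrete shape $\mathbb{D}\mathrm{S}$. A category is an AVD-functor from
$\mathbb{I}^\flat\mathrm{S}$, whose tight arrows are identities and whose cells
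are generated by the nullary and binary ones. Kawase's left and right modules are
our modules $\cA\lto C$ and $C\lto\cA$. Condition (L), with the requirement on
legs, is his (L-l) and (L-r). The four cases $n=0$, $0=i<n$, $0<i=n$, and
$0<i<n$ of (M) are his (M2), (M1-l), (M1-r), and (M3).
\end{remark}

The next two propositions extend (M) and (L) from one vertex to all vertices.
They hold also for VD-versatile cocones, provided that $v$ has length $1$.

\begin{proposition}\label{prop:cells}
Let $\xi^i\colon\cA_i\to\Xi_i$ be versatile for $0\le i\le n$, and let
$\pi^i\colon P_i\To u_i$ be cartesian modulations over $(\xi^{i-1},\xi^i)$. Then
\[
\alpha\longmapsto\vec\pi\tc\alpha
=\bigl((\pi^1_{a_0a_1},\dots,\pi^n_{a_{n-1}a_n})\tc\alpha\bigr)_{a_0,\dots,a_n}
\]
is a bijection from cells $\vec u\To v$ over $(f,g)$ to modulations $\vec P\To v$
over $(\xi^0\tc f,\xi^n\tc g)$. For $n=0$, read $\vec\pi\tc\alpha$ as
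$(\xi^0_a\tc\alpha)_a$.
\end{proposition}

\begin{proof}
The case $n=0$ is (M), so let $n>0$. Take cartesian modulations
$\tau^i\colon R_i\To u_i$ over $(\xi^{i-1},1)$, and factor
$\pi^i_{ab}=\sigma^i_{ab}\tc\tau^i_a$. The cells $\sigma^i_{ab}$ are cartesian,
and they satisfy
\begin{equation}\label{eq:sigma}
\lambda\tc\sigma^i=(1,\sigma^i)\tc\lambda,\qquad
\rho\tc\sigma^i=\sigma^i\odot\xi^i,
\end{equation}
because both equations hold after composing with $\tau^i$. By the second one,
each $\sigma^i_{a-}$ is a cartesian modulation over $(1,\xi^i)$.

We open the vertices from left to right. Let $\Omega_0$ and $\Omega_{n+1}$ be the
two sets in the statement. For $1\le i\le n$, let $\Omega_i$ be the set of
modulations
\[
(P_1,\dots,P_{i-1},R_i,u_{i+1},\dots,u_n)\To v\quad\text{over }(\xi^0\tc f,g).
\]
By (M), precomposition with $\tau^1$ is a bijection $\Omega_0\to\Omega_1$.

For $1\le i\le n$, precompose with $\sigma^i$ and, if $i<n$, with $\tau^{i+1}$.
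Applying (M) at $\Xi_i$ for each fixed $a_0,\dots,a_{i-1}$ shows that this is a
bijection from arbitrary families of cells of the shape $\Omega_i$ to those
families of the shape $\Omega_{i+1}$ which are balanced at $i$. Balance at a
vertex $j<i$ is an equation between cells whose domain passes through $\Xi_i$. By
the injectivity in (M), it holds if and only if it holds after opening $\Xi_i$.
By the first equation of \eqref{eq:sigma}, the opened equation is balance at $j$
for the new family. Hence we have bijections $\Omega_i\to\Omega_{i+1}$, and the
composite $\Omega_0\to\Omega_{n+1}$ is the stated map.
\end{proof}

\begin{proposition}\label{prop:loose}
Let $\xi\colon\cA\to\Xi$ and $\zeta\colon\cB\to\Theta$ be versatile. Every module
$P\colon\cA\lto\cB$ has a cartesian modulation over $(\xi,\zeta)$ to some loose
arrow $u\colon\Xi\lto\Theta$.
\end{proposition}

\begin{proof}
For each $b$, condition (L) gives $p_b\colon\Xi\lto|b|$ and a cartesian
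modulation $\sigma_{-b}\colon P(-,b)\To p_b$ over $(\xi,1)$. Since the two
actions on $P$ commute, the cells $\rho\tc\sigma_{ab'}$ form a modulation
$(P(-,b),\cB(b,b'))\To p_{b'}$. So (M) gives unique cells
\[
\rho'\colon(p_b,\cB(b,b'))\To p_{b'}
\quad\text{with}\quad(\sigma,1)\tc\rho'=\rho\tc\sigma.
\]
The unit and associativity laws for $\rho'$ hold after precomposing with
$\sigma$, and hence hold by (M). Thus $p$ is a module $\Xi\lto\cB$, and (L) gives
a cartesian modulation $\tau\colon p\To u$ over $(1,\zeta)$. The cells
$\pi_{ab}=\sigma_{ab}\tc\tau_b$ are cartesian, and they satisfy \eqref{eq:unary}:
\[
\lambda\tc\pi=(\xi\odot\sigma)\tc\tau=\xi\odot\pi,\qquad
\rho\tc\pi=(\sigma,1)\tc\rho'\tc\tau=(\sigma,1)\tc(\tau\odot\zeta)
=\pi\odot\zeta.\qedhere
\]
\end{proof}

\subsection{Invariance under equivalence}

\begin{definition}
An AVD-functor is a \emph{surjective equivalence} if it is surjective on objects,
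surjective on the loose arrows between any two given objects, and bijective on
tight arrows and on cells.
\end{definition}

\begin{lemma}\label{lem:invariance}
A surjective equivalence $V\colon\bG\to\bL$ preserves and reflects cartesian
cells, VD-units, pulling and admissible tight arrows, and (VD-)versatile cocones.
Each of the following holds for $\bG$ if and only if it holds for $\bL$: being
diminished, being iso-fibrant, having loose units, and having one of the three
kinds of colimit in Definition~\ref{def:versatile}.
\end{lemma}

\begin{proof}
Suppose that some data are given in $\bG$, and that their image is extended by
further data in $\bL$. This extension lifts to $\bG$: choose lifts of the new
objects, then of the new loose arrows, and lift the tight arrows and cells
uniquely. An equation between parallel tight arrows or cells holds in $\bG$
exactly when its image holds in $\bL$. In particular, diagrams lift, and so do
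modules, cocones, and modulations with prescribed lifts of their boundaries.

Each listed property is defined by quantifying over data of these kinds and
imposing such equations; none imposes an equation between objects or loose
arrows. The instances of each quantifier in $\bG$ therefore map onto its
instances in $\bL$, and the property has the same truth value on both sides.
\end{proof}

\begin{proposition}\label{prop:span}
Two AVDCs $\bL$ and $\bL'$ are admissibly equivalent if and only if there is a
span $\bL\xleftarrow{V}\bG\xrightarrow{V'}\bL'$ of surjective equivalences.
\end{proposition}

\begin{proof}
Suppose that a span is given. Choosing lifts of objects and loose arrows gives
AVD-functors $S$ and $S'$ with $VS=\Id$ and $V'S'=\Id$. Lifting identities along
$V'$ gives an invertible tight transformation $\kappa\colon\Id\To S'V'$. Its
components lie over identities, so they are admissible by
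Lemma~\ref{lem:invariance}. By the same lemma, so are the components of
$V\kappa S\colon\Id\To(VS')(V'S)$. By symmetry, $V'S$ and $VS'$ form an
admissible equivalence.

Conversely, let $\Phi$ and $\Psi$ form an admissible equivalence, with
$\kappa\colon\Id\To\Psi\Phi$ and $\kappa'\colon\Id\To\Phi\Psi$. Conjugation by
$\kappa$ and $\kappa'$ shows that $\Psi\Phi$ and $\Phi\Psi$ are bijective on
tight arrows and cells, and hence so are $\Phi$ and $\Psi$. Moreover, every
$w\colon\Phi A\lto\Phi B$ is globularly isomorphic to some $\Phi u$. Indeed, take
$u=(\Psi w)(\kappa_A,\kappa_B)$. Both $\Psi w$ and $\Psi\Phi u$ receive an
invertible cell from $u$ over $(\kappa_A,\kappa_B)$, so they are isomorphic, and
$\Psi$ reflects this isomorphism.

Let $\bG$ have as objects the pairs $(A,k)$ with $k\colon\Phi A\to A'$
admissible. A loose arrow $(A,k)\lto(B,l)$ is a pair $(u,\chi)$ with
$u\colon A\lto B$ and $\chi\colon\Phi u\To u'$ invertible over $(k,l)$. Tight
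arrows and cells are those of $\bL$ between the first entries. Let $V$ take first
entries. Let $V'$ send $(A,k)$ to $A'$ and $(u,\chi)$ to $u'$, and act on tight
arrows and cells by applying $\Phi$ and conjugating by the second entries. Both
are bijective on tight arrows and cells.

Under $V$, an object $A$ lifts to $(A,1)$, and a loose arrow $u$ lifts with
$u'=(\Phi u)(k^{-1},l^{-1})$. Under $V'$, an object $A'$ lifts to
$(\Psi A',(\kappa'_{A'})^{-1})$, and a loose arrow $u'$ lifts because $u'(k,l)$
is isomorphic to some $\Phi u$.
\end{proof}

\subsection{The unit of a collage}

\begin{theorem}\label{thm:unit}
If $\xi\colon\cA\to\Xi$ is a versatile collage, then $\Xi$ has a loose unit and
every cell $\xi_{ab}$ is cartesian.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:loose} gives a cartesian modulation
$\pi\colon\cA(-,-)\To u$ over $(\xi,\xi)$. Here \eqref{eq:unary} reads
$\xi_{ab}\odot\pi_{bc}=m\tc\pi_{ac}=\pi_{ab}\odot\xi_{bc}$. Putting
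$\eta_a=e_a\tc\pi_{aa}$ and inserting $e$, we obtain
\[
\xi_{ab}\odot\eta_b=\pi_{ab}=\eta_a\odot\xi_{ab}.
\]
So the $\eta_a$ form a modulation $()\To u$ over $(\xi,\xi)$. By the cocone law,
the $\xi_{ab}$ form a modulation $\cA(-,-)\To()$ over $(\xi,\xi)$.
Proposition~\ref{prop:cells} yields globular cells $\eta\colon()\To u$ and
$\eps\colon u\To()$ with $\xi_a\tc\eta=\eta_a$ and $\pi_{ab}\tc\eps=\xi_{ab}$.
Then
\[
\xi_a\tc\eta\tc\eps=e_a\tc\xi_{aa}=1_{\xi_a},\qquad
\pi_{ab}\tc\eps\tc\eta=\xi_{ab}\tc\eta=\xi_{ab}\odot\eta_b=\pi_{ab}.
\]
By the injectivity in Proposition~\ref{prop:cells}, $\eta$ and $\eps$ are
mutually inverse. Hence $u$ is a loose unit, and $\xi_{ab}=\pi_{ab}\tc\eps$ is
cartesian.
\end{proof}

\section{Axiomatization of double categories of profunctors}\label{sec:axiom}

\subsection{Collages of enriched categories}

\begin{proposition}\label{prop:flatten}
For every AVDC $\bX$, the AVDC $\Prof{\bX}$ has large versatile collages. On
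underlying families, they are given by disjoint unions.
\end{proposition}

\begin{proof}
Let $\cH$ be a category enriched in $\Prof{\bX}$. It consists of
$\bX$-categories $\cA_s=|s|$, modules $H_{st}\colon\cA_s\lto\cA_t$, and cells
$\hat e$ and $\hat m$. Let $\cS$ be the disjoint union of the families underlying
the $\cA_s$, and put $\cS(x,y)=H_{st}(x,y)$ for $x\in\cA_s$ and $y\in\cA_t$. The
components of $\hat e$ and $\hat m$ make $\cS$ an $\bX$-category. Since $\hat e$
is balanced, for $x,y\in\cA_s$ we may define
\[
\iota=(1,\hat e_y)\tc\lambda=(\hat e_x,1)\tc\rho\colon\cA_s(x,y)\To\cS(x,y).
\]

Let $M\colon\cH\lto\cB$ be a module from $\cH$ to an object of $\Prof{\bX}$. It
consists of modules $M_s\colon\cA_s\lto\cB$ and an action
$\hat\lambda\colon(H_{st},M_t)\To M_s$. Then \textit{the action of $\cA_s$ on
$M_s$ is the action of $\cH$ restricted along $\iota$}:
\begin{equation}\label{eq:iota}
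(\iota,1)\tc\hat\lambda
=(1,\hat e,1)\tc(\lambda,1)\tc\hat\lambda
=(1,\hat e,1)\tc(1,\hat\lambda)\tc\lambda
=\lambda,
\end{equation}
because $\hat\lambda$ is balanced at its first vertex and is unital. The dual
holds for modules $\cB\lto\cH$. In particular, $\cA_s$ acts on $H_{st}$ and
$H_{ts}$ by composition in $\cS$ through $\iota$.

\step{The cocone}
We have $e\tc\iota=\hat e$ and
$(\iota,\iota)\tc\hat m=(1,\iota)\tc\lambda=(m,\hat e)\tc\lambda=m\tc\iota$. So
$\iota$ makes each inclusion a functor $\xi_s\colon\cA_s\to\cS$. By
\eqref{eq:iota} and its dual, identity components define cells
$\xi_{st}\colon H_{st}\To\cS(-,-)$ over $(\xi_s,\xi_t)$. The cocone laws hold by
the definition of $\cS$.

For $P\colon\cS\lto\cB$, let $P_s$ consist of the rows of $P$ indexed by $\cA_s$,
with $\cA_s$ acting through $\iota$. A cell into $P_s$ over $(F,G)$ and a cell
into $P$ over $(F\tc\xi_s,G)$ have the same data and the same equations. Hence
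$P_s=P(\xi_s,1)$, with a cartesian cell whose components are identities. The
action of $\cH$ on the $P_s$ determined by \eqref{eq:unary} is componentwise the
action of $\cS$ on $P$. The same holds for columns, so the legs are pulling.

\step{Condition \textup{(T)}}
A cocone $l\colon\cH\to\cB$ consists of functors $l_s$ and cells
$l_{st}\colon H_{st}\To\cB(-,-)$. The only possible functor $k$ with $\xi\tc k=l$
agrees with the $l_s$ on underlying families and acts on homs by the components
of the $l_{st}$. The cocone laws say that $k$ is a functor. It remains to see
that $\xi_s\tc k=l_s$ on homs. As $l_{ss}$ is balanced and preserves $\hat e$,
\[
\iota\tc l_{ss}=(1,\hat e)\tc\lambda\tc l_{ss}=(l_s,\hat e\tc l_{ss})\tc m=l_s.
\]

\step{Condition \textup{(L)}}
Given $M\colon\cH\lto\cB$, put $P(x,b)=M_s(x,b)$ for $x\in\cA_s$. The components
of $\hat\lambda$ give an action of $\cS$ on $P$. It commutes with the action of
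$\cB$ because $\hat\lambda$ is balanced at its last vertex. By \eqref{eq:iota},
$P$ restricts to $M$. The other half of (L) is dual.

\step{Condition \textup{(M)}}
By the definition of 0-coary cells, we may assume that $v$ has length $1$. A cell
with the original boundary and a modulation with the opened boundary are then
families of cells of $\bX$ with the same indices and boundaries. Their conditions
at the unopened vertices agree. At the opened vertex, the cell must be balanced
for $\cS$. The modulation must be balanced for $\cH$, which is the same
condition, and its $s$-th member must be balanced for $\cA_s$, which follows from
it by precomposing with $\iota$.
\end{proof}

\subsection{Density}

\begin{definition}[\cite{Kaw25}]
An object $c$ of $\bL$ is \emph{collage-atomic} if, for every large versatile
collage $\xi\colon\cA\to\Xi$, each tight arrow $c\to\Xi$ equals $h\tc\xi_a$ for a
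unique pair $(a,h)$. A full sub-AVDC $\bX\subseteq\bL$ is \emph{collage-dense} if
its objects are collage-atomic and every object of $\bL$ is the vertex of a
versatile collage of some $\bX$-category. Using versatile collapses or
VD-versatile coproducts instead defines \emph{collapse-dense} and
\emph{coproduct-dense}.
\end{definition}

\begin{proposition}\label{prop:dense}
If $\bX$ has loose units, the image of $Z$ is collage-dense in $\Prof{\bX}$.
\end{proposition}

\begin{proof}
By (T), every collage is isomorphic to the one constructed in
Proposition~\ref{prop:flatten}. A functor $\cZ_c\to\cS$ is a pair
$(x,h\colon c\to|x|)$ by Lemma~\ref{lem:Z}, and $x$ lies in exactly one $\cA_s$.
So $\cZ_c$ is collage-atomic. For an $\bX$-category $\cA$, applying $Z$ to its
objects, homs, and structure cells gives a category $\cH$ enriched in the image
of $Z$. For this $\cH$, the category $\cS$ is $\cA$ itself.
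\end{proof}

\begin{lemma}\label{lem:dense}
For each of the three notions of density, images and preimages of dense full
sub-AVDCs under a surjective equivalence $V\colon\bG\to\bL$ are dense. They are
iso-fibrant if the given sub-AVDC is.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance} and its proof, $V$ preserves the colimits in
question, and each such colimit in $\bL$ lifts to one in $\bG$ with any
prescribed lift of its vertex. Since $V$ is bijective on tight arrows, it also
preserves and reflects atomicity. This proves the first claim. The second follows
from Lemma~\ref{lem:invariance}, because $V$ restricts to a surjective
equivalence between the two sub-AVDCs.
\end{proof}

\subsection{Characterization theorems}

\begin{theorem}\label{thm:prof}
For an AVDC $\bL$, the following are equivalent:
\begin{enumerate}
\item $\bL$ is admissibly equivalent to $\Prof{\bX}$ for some AVDC $\bX$ with
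loose units.
\item $\bL$ has large versatile collages and a collage-dense full sub-AVDC.
\end{enumerate}
They remain equivalent if $\bX$ in (i) and the sub-AVDC in (ii) are required to
be iso-fibrant.
\end{theorem}

\begin{proof}
\direction{i}{ii}
By Propositions~\ref{prop:flatten} and~\ref{prop:dense}, $\Prof{\bX}$ satisfies
(ii) with a sub-AVDC isomorphic to $\bX$. By Proposition~\ref{prop:span}, it is
joined to $\bL$ by a span of surjective equivalences.
Lemmas~\ref{lem:invariance} and~\ref{lem:dense} carry (ii) across the span, along
with the iso-fibrancy of the sub-AVDC if $\bX$ is iso-fibrant.

\smallskip
\direction{ii}{i}
Let $\bX\subseteq\bL$ be collage-dense. We prove (i) for this $\bX$, which
settles the iso-fibrant version as well. Every object of $\bL$ is the vertex of a
collage, so $\bL$ and $\bX$ have loose units by Theorem~\ref{thm:unit}. Define an
AVDC $\bG$ as follows.
\begin{itemize}
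\item An object is a versatile collage $\xi\colon\cA\to\Xi$ in $\bL$ of an
$\bX$-category $\cA$.
\item A loose arrow $\xi\lto\zeta$ is a cartesian modulation $\pi\colon P\To u$
over $(\xi,\zeta)$, where $u$ is a loose arrow.
\item Tight arrows and cells are those of $\bL$ between the vertices $\Xi$ and
the loose arrows $u$.
\end{itemize}
The projection $\bG\to\bL$ is a surjective equivalence by density and
Lemma~\ref{lem:restrict}. By Proposition~\ref{prop:span}, it suffices to find a
surjective equivalence $N\colon\bG\to\Prof{\bX}$.

\step{Objects and loose arrows}
Put $N\xi=\cA$ and $N\pi=P$; the module $P$ lies in $\bX$ because $\bX$ is full.
The first assignment is surjective because $\bL$ has collages, and the second by
Proposition~\ref{prop:loose}.

\step{Tight arrows}
For objects $\xi\colon\cA\to\Xi$ and $\zeta\colon\cB\to\Theta$ of $\bG$, consider
\[
\{\text{tight arrows }\Xi\to\Theta\}
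\xrightarrow{\ \xi\tc-\ }
\{\text{cocones }\cA\to\Theta\}
\xleftarrow{\ -\tc\zeta\ }
\{\text{functors }\cA\to\cB\}.
\]
The first map is bijective by (T). For the second, take a cocone $l$. By
atomicity, $l_a=F_a\tc\zeta_{Fa}$ for a unique pair $(Fa,F_a)$. The cells
$\zeta_{bb'}$ are cartesian by Theorem~\ref{thm:unit}, so
$l_{aa'}=F_{aa'}\tc\zeta_{Fa,Fa'}$ for unique cells $F_{aa'}$. The functor laws
for $F$ can be checked after composing with these cartesian cells, where they
become the cocone laws for $l$. Thus both maps are bijective, and we define $Nf$
by
\begin{equation}\label{eq:Nf}
Nf\tc\zeta=\xi\tc f.
\end{equation}

\step{Cells}
Take a boundary $(\pi^1,\dots,\pi^n)\To\pi$ over $(f,g)$ in $\bG$, with vertices
$\xi^0,\dots,\xi^n$, where $\pi^i\colon P_i\To u_i$ and $\pi\colon Q\To v$.
Consider
\[
\{\text{cells }\vec u\To v\}
\xrightarrow{\ \vec\pi\tc-\ }
\{\text{modulations }\vec P\To v\}
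\xleftarrow{\ -\tc\pi\ }
\{\text{cells }\vec P\To Q\},
\]
taken over $(f,g)$, $(\xi^0\tc f,\xi^n\tc g)$, and $(Nf,Ng)$ respectively. The
first map is bijective by Proposition~\ref{prop:cells}. Since $\pi$ is cartesian,
\eqref{eq:Nf} shows that each modulation factors componentwise as $\theta\tc\pi$
for a unique family $\theta$. By \eqref{eq:unary} and \eqref{eq:Nf}, composing
the balance equations for $\theta$ with $\pi$ gives those for $\theta\tc\pi$, so
one family is balanced exactly when the other is. Thus both maps are bijective,
and we define $N\alpha$ by
\begin{equation}\label{eq:Nalpha}
N\alpha\tc\pi=\vec\pi\tc\alpha.
\end{equation}

The commutative squares \eqref{eq:Nf} and \eqref{eq:Nalpha} can be pasted, and
they determine $Nf$ and $N\alpha$, so $N$ preserves composites and identities. We
have obtained a surjective equivalence $\bG^\flat\to(\Prof{\bX})^\flat$. By
Lemma~\ref{lem:invariance}, $\bG$ has loose units and $N$ preserves VD-units. By
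Fact~\ref{fact}(iii), $N$ extends to a surjective equivalence $\bG\to\Prof{\bX}$.
\end{proof}

\begin{theorem}\label{thm:mod}
For an AVDC $\bL$, the following are equivalent:
\begin{enumerate}
\item $\bL$ is admissibly equivalent to $\Mod(\bX)$ for some AVDC $\bX$ with
loose units.
\item $\bL$ has versatile collapses and a collapse-dense full sub-AVDC.
\end{enumerate}
They remain equivalent if $\bX$ in (i) and the sub-AVDC in (ii) are required to
be iso-fibrant.
\end{theorem}

\begin{proof}
In Propositions~\ref{prop:flatten} and~\ref{prop:dense} and
Theorem~\ref{thm:prof}, allow only categories with one element. The proofs are
unchanged: the only index sets they construct are the singleton underlying
$\cZ_c$ and the disjoint union underlying $\cS$, which is now a singleton too.
\end{proof}

\begin{theorem}\label{thm:mat}
For an AVDC $\bL$, the following are equivalent:
\begin{enumerate}
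\item $\bL$ is admissibly equivalent to $\Mat{\bX}$ for some AVDC $\bX$.
\item $\bL$ is diminished and has large VD-versatile coproducts and a
coproduct-dense full sub-AVDC.
\end{enumerate}
They remain equivalent if $\bX$ in (i) and the sub-AVDC in (ii) are required to
be iso-fibrant.
\end{theorem}

\begin{proof}
\direction{i}{ii}
In $\Mat{\bX}$, the inclusions into a disjoint union are pulling, the
restrictions being submatrices. They form a VD-versatile coproduct: conditions
(T), (L), and (M) say that a functor, matrix, or 1-coary cell indexed by the
union amounts to one for each summand. The families on a fixed singleton form a
full sub-AVDC isomorphic to $\bX^\flat$, which is iso-fibrant if $\bX$ is. These
families are atomic and every family is a disjoint union of them, so the sub-AVDC
is coproduct-dense. Now apply Proposition~\ref{prop:span} and
Lemmas~\ref{lem:invariance} and~\ref{lem:dense}.

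\smallskip
\direction{ii}{i}
Define $\bG$ and $N$ as in Theorem~\ref{thm:prof}, using the VD-versatile
coproducts of families in the dense sub-AVDC $\bX$.
Propositions~\ref{prop:cells} and~\ref{prop:loose} still apply, since only
1-coary cells are involved. There are no homs, so the bijection on tight arrows
follows from (T) and atomicity alone, without Theorem~\ref{thm:unit}. Both $\bG$
and $\Mat{\bX}$ are diminished, so $N$ is already a surjective equivalence
$\bG\to\Mat{\bX}$. Proposition~\ref{prop:span} completes the proof.
\end{proof}

\begin{remark}
Iso-fibrancy is a real restriction on the base. Let $\bX$ have objects $0$ and
$1$, one tight arrow from each object to each object, loose arrows $0\lto0$ and
$1\lto1$ only, and one cell for every boundary. Then $\bX$ has loose units, so
the theorems above apply to it. But the invertible tight arrow $0\to1$ is not
pulling, because there is no loose arrow $0\lto1$.
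\end{remark}

\begin{thebibliography}{CKW87}

\bibitem[CKW87]{CKW87}
A.~Carboni, S.~Kasangian, and R.~Walters,
\textit{An axiomatics for bicategories of modules},
J. Pure Appl. Algebra \textbf{45} (1987), 127--141.

\bibitem[CS10]{CS10}
G.~S.~H. Cruttwell and M.~A. Shulman,
\textit{A unified framework for generalized multicategories},
Theory Appl. Categ. \textbf{24} (2010), 580--655.

\bibitem[FL25]{FL25}
S.~Fujii and S.~Lack,
\textit{The familial nature of enrichment over virtual double categories},
2025, arXiv:2507.05529.

\bibitem[GS16]{GS16}
R.~Garner and M.~Shulman,
\textit{Enriched categories as a free cocompletion},
Adv. Math. \textbf{289} (2016), 1--94.

\bibitem[Kaw25]{Kaw25}
Y.~Kawase,
\textit{Double categories of profunctors},
2025, arXiv:2504.11099.

\bibitem[Kou20]{Kou20}
S.~R. Koudenburg,
\textit{Augmented virtual double categories},
Theory Appl. Categ. \textbf{35} (2020), 261--325; revised version at
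arXiv:1910.11189.

\bibitem[Lei02]{Lei02}
T.~Leinster,
\textit{Generalized enrichment of categories},
J. Pure Appl. Algebra \textbf{168} (2002), 391--406.

\bibitem[Lei25]{Lei25}
T.~Leinster,
\textit{Equivalence via surjections},
2025, arXiv:2508.20555.

\bibitem[Mak95]{Mak95}
M.~Makkai,
\textit{First order logic with dependent sorts, with applications to category
theory}, preprint, 1995.

\bibitem[Sch15]{Sch15}
P.~Schultz,
\textit{Regular and exact (virtual) double categories},
2015, arXiv:1505.00712.

\bibitem[Str81]{Str81}
R.~Street,
\textit{Cauchy characterization of enriched categories},
Rend. Sem. Mat. Fis. Milano \textbf{51} (1981), 217--233.

\bibitem[Ver25]{Ver25}
P.~Verdugo,
\textit{On the equivalence invariance of formal category theory},
2025, arXiv:2509.04255.

\end{thebibliography}

\end{document}
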